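\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Lt}{\tilde{L}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{prop}{Proposition}[section]
\newtheorem{df}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\begin{document}

\title{Spun triangulations of closed hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A positive ``spun'' triangulation of a closed hyperbolic 3-manifold cuts the
complement of a geodesic link into finitely many non-degenerate ideal
tetrahedra. We prove that every closed hyperbolic 3-manifold has a finite cover
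with such a triangulation. It is spun along a single geodesic, which can be
taken to lie above any given closed geodesic. The metric of the cover is then
the unique maximum of the volume on a polytope of dihedral angles. The main
step, which needs no cover, is a Delaunay construction for links calibrated by
a closed 1-form.

\bigskip
\begin{center} {\bf R\'esum\'e} \end{center}

Toute vari\'et\'e hyperbolique ferm\'ee de dimension 3 poss\`ede un
rev\^etement fini dans lequel le compl\'ementaire d'une g\'eod\'esique ferm\'ee
simple se d\'ecoupe en un nombre fini de t\'etra\`edres id\'eaux non
d\'eg\'en\'er\'es. La m\'etrique de ce rev\^etement est alors l'unique maximum
du volume sur un polytope d'angles di\`edres. L'\'etape principale est une
construction de Delaunay pour les entrelacs calibr\'es par une 1-forme
ferm\'ee.
\end{abstract}

\tableofcontents

\section{Introduction and results}

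\subsection{Motivations.}

\paragraph{Metrics as maxima of the volume.}

The volume of an ideal or hyperideal polyhedron is a strictly concave function
of its dihedral angles. Rivin \cite{rivin} used this for Euclidean cone
surfaces, and Schlenker \cite{schlenker} for circle patterns on singular
surfaces. In both cases a Delaunay decomposition turns the geometric object
into a finite family of hyperbolic polyhedra. One then lets the angles of these
polyhedra vary in a polytope, and recovers the object as the only point where
the total volume is maximal.

To treat a hyperbolic 3-manifold in this way, as in the program of Casson and
Rivin (see \cite{FG}), one needs a decomposition of it into non-degenerate
ideal tetrahedra.

\paragraph{Manifolds with cusps.}

When there are cusps, the Delaunay decomposition is that of Epstein and Penner
\cite{EP}. Starting from it, Luo, Schleimer and Tillmann \cite{LST} showed that
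some finite cover has a geometric ideal triangulation. Ge \cite{ge} recently
proved that the cover is not needed.

\paragraph{Closed manifolds.}

In a closed manifold, Thurston \cite[Chapter 4]{thurston} removes some closed
geodesics and lets the tetrahedra spiral towards them. If flat and negatively
oriented tetrahedra are allowed, spinning gives solutions of the gluing
equations in great generality \cite{LTY}. Much less is known about positive
triangulations. Thurston's Dehn filling argument, together with \cite{ge},
provides them for all sufficiently long fillings of a given cusped manifold.
Many others have been found by computer.

On the other hand, Futer, Purcell and Schleimer \cite{FPS} have found closed
manifolds with a simple closed geodesic along which no positive triangulation
can be spun. For the census manifold Vol3 we know of no positive spun
triangulation at all, and the computer verification of its hyperbolicity in
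\cite{HIKMOT} goes through a finite cover.

This leads to the closed counterpart of the theorem of \cite{LST}:
{\it does every closed hyperbolic 3-manifold have a finite cover with a
positive spun triangulation?} To our knowledge this question has remained open.
The methods used for cusps do not apply as they stand, because there is no
Epstein--Penner decomposition to start from. We show that the answer is yes.

\paragraph{Horospheres which do not match.}

The vertices of a spun triangulation are fixed points of loxodromic elements,
so no invariant family of horospheres is centered at them. Horospheres which
fail to close up along a loop already occur in \cite[Section 5.5]{schlenker}.
There the failure is a defect, detected by the first variation of the volume.

Here we prescribe the defect. We let the fundamental group move the horospheres
by the periods of a closed 1-form, chosen so as to cancel the translation along
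the geodesic. For a suitable form, these horospheres still define a Delaunay
decomposition. The defect then reappears in the first variation of the volume,
as the Lagrange multiplier of the total angle around the geodesic.

\subsection{Definitions}

Throughout, $M=\Gamma\backslash H^3$ is a closed, connected, orientable
hyperbolic 3-manifold. A {\it geodesic link} $L\subset M$ is a non-empty finite
union of disjoint, oriented, simple closed geodesics. We call $\cL$ the set of
oriented lines of $H^3$ lifting its components, and $\Lt$ their union. A line
$a\in\cL$ goes from $a^-$ to $a^+$ in $\partial_\infty H^3$.

\paragraph{Spun triangulations.}

An ideal polyhedron is the convex hull in $H^3$ of finitely many points at
infinity which do not all lie on one circle.

\begin{df}
A {\bf decomposition of $M$ spun along $L$} is a $\Gamma$-invariant family of
ideal polyhedra, called cells, such that:
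\begin{itemize}
\item the union of the cells is $H^3\setminus\Lt$, and the family is locally
  finite in this open set,
\item two distinct cells are disjoint, or meet in a common edge or a common
  2-face,
\item there are finitely many cells modulo $\Gamma$,
\item the vertices of the cells are exactly the points $a^+$, $a\in\cL$.
\end{itemize}
It is a {\bf positive spun triangulation} if all cells are tetrahedra.
\end{df}

Lemma \ref{lm:link} shows that this agrees with the usual notion: an ideal
triangulation of $M\setminus L$, with a solution of Thurston's gluing and Dehn
filling equations in which every shape has positive imaginary part.

\paragraph{Calibrated links.}

\begin{df}
A geodesic link $L$ is {\bf calibrated} if there is a smooth closed 1-form
$\eta$ on $M$ which takes the value $1$ on the positive unit tangent vectors of
$L$, and has norm $|\eta|<1$ at each point of $M\setminus L$.
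\end{df}

This is a strong form of minimizing length in a real homology class. Closely
related conditions appear in the study of best Lipschitz maps to the circle,
see \cite{DU,rudd}.

\paragraph{Angle assignments.}

Let $\cT$ be a positive triangulation spun along
$L=\gamma_1\cup\cdots\cup\gamma_k$. We call $\cA$ the set of assignments of
positive interior dihedral angles to the tetrahedra of $\cT/\Gamma$ such that:
\begin{itemize}
\item in each tetrahedron, opposite edges have the same angle, and the three
  angles add up to $\pi$,
\item the angles around each edge add up to $2\pi$.
\end{itemize}
It is a relatively open convex polytope. For $\theta\in\cA$, we call
$\cV(\theta)$ the sum of the volumes of the ideal tetrahedra with those angles.
The actual angles of $\cT$ form a point $\theta^0\in\cA$.

By Lemma \ref{lm:link}, the link of the vertex corresponding to $\gamma_i$ is a
torus, the quotient of a triangulation of $\C^*$. Choose a simple closed edge
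path going counterclockwise around $0$ in $\C^*$, and let $m_i$ be its image in
the torus. The {\it total angle} around $\gamma_i$ is the affine function
$$ \alpha_i(\theta)=\sum_{p}\big(\pi-\mbox{the sum of the angles on the left of
$m_i$ at $p$}\big)~, $$
where $p$ runs over the successive vertices of $m_i$. Thus
$\alpha_i(\theta^0)=2\pi$. We call $\cA_{2\pi}$ the subset of $\cA$ where all
the $\alpha_i$ equal $2\pi$.

\subsection{Main results.}

\paragraph{Finite covers.}

\begin{thm} \label{tm:main}
Let $M$ be a closed orientable hyperbolic 3-manifold, and let $\gamma$ be an
oriented closed geodesic in $M$, simple or not. There is a finite cover $M'$ of
$M$ in which $\gamma$ has a lift $\gamma'$, of the same length, which is simple
and calibrated. The manifold $M'$ has a positive triangulation spun along
$\gamma'$.
\end{thm}

In particular, for each of the pairs in \cite{FPS}, the obstruction disappears
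in some finite cover. A non-orientable manifold is handled by first taking its
orientation cover.

\paragraph{A criterion in a fixed manifold.}

The last assertion of Theorem \ref{tm:main} is a case of the following
statement.

\begin{thm} \label{tm:calib}
If $L\subset M$ is a calibrated geodesic link, then $M$ has a positive
triangulation spun along $L$.
\end{thm}

There is no assumption here on the length of $L$, or on the radius of a tube
around it.

\paragraph{The variational description.}

\begin{thm} \label{tm:volume}
Let $L\subset M$ be a calibrated geodesic link.
\begin{enumerate}
\item For the triangulation of Theorem \ref{tm:calib}, $\theta^0$ is the only
  critical point of $\cV$ on $\cA_{2\pi}$. It is the maximum, and
  $\cV(\theta^0)$ is the volume of $M$.
\item Consider a smooth family of hyperbolic cone metrics on $M$, singular
  along $L$ and starting at the metric of $M$. Let $\dot\alpha_i$ and
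  $\dot\ell_i$ be the initial derivatives of the cone angle and of the length
  of $\gamma_i$. Then $\sum_i\dot\alpha_i\dot\ell_i>0$, unless all the
  $\dot\alpha_i$ vanish.
\end{enumerate}
\end{thm}

So every closed hyperbolic 3-manifold has a finite cover whose metric is
obtained by maximizing a strictly concave function on a polytope. That such
conclusions follow from a positive triangulation is known, see
\cite{rivin,NZ,choi,FG}, and we include a short proof. What is new is the
existence of the triangulation.

\section{Outline of the proof}

\subsection{A Delaunay construction}

Let $u$ be a primitive on $H^3$ of the calibrating form. For each $a\in\cL$
there is a Busemann function centered at $a^+$ which equals $-u$ on $a$. At a
point $x\in H^3$, we select the lines whose Busemann function is smallest, and
take the convex hull $D(x)$ of their forward endpoints. This is the
construction of \cite{EP}, except that the horospheres are no longer invariant.

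Since $|\eta|<1$ away from $L$, a geodesic ray loses a definite amount against
$u$ each time it leaves a line of $\cL$. This way of measuring rays comes from
weak KAM theory \cite{fathi}. In section 4 it shows that each $D(x)$ has
finitely many vertices.

\subsection{Compactness}

A point $y$ lies in $D(x)$ exactly when $x$ minimizes a certain function $G_y$.
In section 5 we show that a minimizing sequence can escape to infinity only if
$y\in\Lt$. So the cells fill the complement of the link. A dimension count,
given in section 3, cuts them into tetrahedra.

\subsection{The volume}

Section 6 computes the first variation of $\cV$ using horospheres which do not
match. Strict concavity then gives Theorem \ref{tm:volume}, in the same way as
it gives uniqueness and infinitesimal rigidity in \cite{schlenker}.

\subsection{The finite cover}

In section 7 we take an immersed quasi-Fuchsian surface crossing $\gamma$. In a
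suitable infinite cover of $M$, we build a calibrating form supported near the
union of the surface and the geodesic. Its support is compact, so subgroup
separability carries it to a finite cover.

\section{Elementary properties of spun decompositions}

Since $L$ is compact and embedded, there is $r>0$ such that distinct lines of
$\cL$ are at distance at least $3r$. In particular they have no common
endpoint. So the stabilizer of $a^+$ in $\Gamma$ is the stabilizer of $a$. It
is generated by an element $g_a$ which moves $a$ forward by the length of the
corresponding component of $L$.

\subsection{The link of a vertex}

We use the upper half-space model with $a^+=\infty$ and $a^-=0$. The
{\it shadow} of a cell with a vertex at $\infty$ is its vertical projection to
$\C$.

\begin{lemma} \label{lm:link}
In a decomposition spun along $L$, the shadows of the cells with vertex $a^+$
form a locally finite, $g_a$-invariant tiling of $\C^*$ by convex polygons.
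\end{lemma}

\begin{proof}
Each shadow is a compact convex polygon. Above some height, the cell coincides
with the vertical prism over its shadow. So two shadows can meet only in a
common side or vertex, and no shadow contains $0$, because no cell meets $a$.
There are finitely many shadows modulo $g_a$. They therefore form a locally
finite family in $\C^*$, whose union is closed and non-empty.

The union is also open. Let $z$ be in the shadow of a cell $P$, and let $y\in P$
lie high above $z$. The smallest face of $P$ containing $y$, possibly $P$
itself, has $\infty$ as a vertex. Every cell containing $y$ contains this face,
and these cells cover a neighborhood of $y$. Their shadows cover a neighborhood
of $z$. Since $\C^*$ is connected, the lemma follows.
\end{proof}

The quotient by $\Gamma$ thus has one ideal vertex for each component of $L$,
with link the torus $\C^*/\la g_a\ra$. The meridian goes once around $0$, so its
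logarithmic holonomy is $2\pi i$. This is the Dehn filling equation.

\subsection{From polyhedra to tetrahedra}

We claim no priority for the next lemma. Applied to the cells of \cite{EP}, its
proof gives the theorem of Ge \cite{ge}, and the argument may well be contained
in that paper. It uses regular subdivisions, for which see \cite{DRS}.

We regard $H^3$ as the hyperboloid $\la x,x\ra=-1$, $x_0>0$, in $\R^{3,1}$.
Points at infinity are then future null rays.

\begin{lemma} \label{lm:subdiv}
Every decomposition spun along $L$ can be subdivided into a positive
triangulation spun along $L$.
\end{lemma}

\begin{proof}
Let $P$ be a cell or a 2-face, with $v_P$ vertices. Consider the functions,
homogeneous of degree $1$, on the union of the $v_P$ corresponding null rays.
Let $W(P)$ be their quotient by the restrictions of linear forms. Its dimension
is $v_P-4$ for a cell, and $v_P-3$ for a 2-face.

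The stabilizer of a cell or a 2-face is finite, hence trivial. Each 2-face lies
in exactly two cells, and we can order these two cells in a $\Gamma$-invariant
way. Let $W_3$ be the space of $\Gamma$-invariant families $(h_P)$, with
$h_P\in W(P)$ for each cell $P$. Define $W_2$ in the same way with 2-faces.
Taking the difference of the two restrictions on each 2-face gives a linear map
$W_3\rightarrow W_2$.

Let $e_P$ and $f_P$ be the numbers of edges and 2-faces of a cell $P$. Summing
over cells modulo $\Gamma$ and using Euler's formula, we get
$$ \dim W_3-\dim W_2=\sum_P\Big(v_P-4-\frac{2e_P-3f_P}{2}\Big)
=\sum_P\frac{f_P-4}{2}~. $$
If some cell is not a tetrahedron, this is positive. The map then has a
non-zero element $(h_P)$ in its kernel.

For a cell $P$, choose null vectors $w_j$ representing its vertices and a
function representing $h_P$. On the cone over $P$, set
$$ \bar h_P(y)=\min\Big\{\sum_j\lambda_jh_P(w_j)~:~
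y=\sum_j\lambda_jw_j,~\lambda_j\geq 0\Big\}~. $$
This function is convex and piecewise linear. Its domains of linearity cut $P$,
face to face, into ideal polyhedra with vertices among those of $P$. The
subdivision depends only on the class $h_P$. Each $w_j$ spans an extreme ray of
the cone, so $\bar h_P(w_j)=h_P(w_j)$. Hence the subdivision is trivial only if
$h_P=0$ in $W(P)$.

The subdivision induced on a 2-face $F$ depends only on the restriction of
$h_P$ to $W(F)$, so it is the same from both sides. Edges are not subdivided.
We thus obtain a strictly finer decomposition spun along $L$. Each original
cell contains only finitely many polyhedra spanned by its vertices, so the
process stops. When it does, all cells are tetrahedra.
\end{proof}

\section{The Delaunay cells of a calibrated link}

In this section and the next, $L$ is calibrated by $\eta$, and
$u:H^3\rightarrow\R$ is a primitive of the lift of $\eta$. The function $u$ is
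1-Lipschitz, and increases at unit speed along each $a\in\cL$. We write
$N_\rho(X)$ for the open $\rho$-neighborhood of a set $X$.

\subsection{The cost of a ray}

The {\it cost} of an oriented geodesic segment or ray $\sigma$, parametrized at
unit speed, is
$$ \cost(\sigma)=\int\big(1-du(\sigma'(t))\big)\,dt\in[0,\infty]~. $$
Since $M$ is compact, for each $\rho>0$ there is $\kappa(\rho)>0$ such that
$1-|du|\geq\kappa(\rho)$ outside $N_\rho(\Lt)$. We set $\delta=r\kappa(r)$.

\begin{lemma} \label{lm:cost}
\begin{enumerate}
\item A segment or ray which meets $N_r(a)$, and is not contained in
  $N_{2r}(a)$, has cost at least $\delta$ in either orientation.
\item If a ray has finite cost when oriented towards its origin, then its
  endpoint is $a^-$ for some $a\in\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the path spends a length at least $r$ in $N_{2r}(a)\setminus N_r(a)$,
and this set is disjoint from $N_r(\Lt)$.

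In (2), some terminal sub-ray has cost less than $\delta$. Having infinite
length, it meets $N_r(a)$ for some $a$. By (1) it stays in $N_{2r}(a)$, so it
ends at $a^+$ or $a^-$. If it ended at $a^+$, the integrand would tend to $2$,
and the cost would be infinite.
\end{proof}

\subsection{The horospheres}

For $a\in\cL$, parametrized at unit speed, let
$$ \beta_a(x)=\lim_{t\rightarrow+\infty}\big(d(x,a(t))-u(a(t))\big)~. $$
This is the Busemann function centered at $a^+$ which equals $-u$ on $a$. There
is a unique future null vector $v_a$, representing $a^+$, such that
$$ e^{\beta_a(x)}=-\la x,v_a\ra~. $$
If $\chi(g)=u\circ g-u$ is the period of $\eta$ on $g\in\Gamma$, then
$v_{ga}=e^{-\chi(g)}gv_a$. This is the mismatch described in the introduction.

The function $c_a=\beta_a+u$ is 2-Lipschitz and vanishes on $a$. Along the ray
$\sigma$ from $x$ to $a^+$, the function $\beta_a$ decreases at unit speed, and
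$c_a(\sigma(t))\rightarrow 0$. Hence
$$ c_a(x)=\cost(\sigma)\geq 0~. $$
In particular $c_{ga}(gx)=c_a(x)$. We set
$$ \beta=\inf_a\beta_a~,\qquad c=\inf_a c_a=\beta+u~. $$
Then $\beta$ is 1-Lipschitz. The function $c$ is continuous and
$\Gamma$-invariant, so $0\leq c\leq c_0$ for some constant $c_0$. From now on,
$\rho=\min(r,\delta/8)$.

\begin{lemma} \label{lm:finite}
\begin{enumerate}
\item On $N_\rho(a)$ we have $\beta=\beta_a$, and
  $\beta_{a'}-\beta>\delta/2$ for all $a'\neq a$.
\item There is $R>0$ such that $\beta_a(x)-\beta(x)\leq\delta/2$ implies
  $d(x,a)\leq R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in N_\rho(a)$. Then $c_a(x)\leq 2\rho\leq\delta/4$. For $a'\neq a$, the
ray from $x$ to $a'^+$ leaves $N_{2r}(a)$, so $c_{a'}(x)\geq\delta$ by Lemma
\ref{lm:cost}. This proves (1).

For (2), let $\sigma$ be the ray from $x$ to $a^+$. Along it, $\beta_a$
decreases at unit speed and $\beta$ decreases at most at unit speed. So
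$\beta_a-\beta\leq\delta/2$ on all of $\sigma$. By (1), $\sigma$ avoids
$N_\rho(a')$ for every $a'\neq a$.

The cost of $\sigma$ is at most $c_0+\delta/2$. So $\sigma$ enters
$N_\rho(\Lt)$ before time $(c_0+\delta)/\kappa(\rho)$, and it can only do so
in $N_\rho(a)$. We may take $R=\rho+(c_0+\delta)/\kappa(\rho)$.
\end{proof}

Let $I(x)=\{a\in\cL:\beta_a(x)=\beta(x)\}$. Only finitely many lines of $\cL$
meet a given ball. So Lemma \ref{lm:finite} has the following consequences:
\begin{itemize}
\item $I(x)$ is finite and non-empty,
\item $I(x)$ takes finitely many values as $x$ ranges over a bounded set,
\item $I(x')\subset I(x)$ for $x'$ close enough to $x$.
\end{itemize}
Moreover $I(gx)=gI(x)$ for $g\in\Gamma$, by the equivariance of the $c_a$.

\subsection{The cells}

\begin{df}
For $x\in H^3$, $D(x)$ is the set of points of $H^3$ which are non-negative
linear combinations of the $v_a$, $a\in I(x)$.
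\end{df}

So $D(x)$ is the convex hull of the points $a^+$, $a\in I(x)$. It is empty if
$I(x)$ has one element. We have $D(gx)=gD(x)$, and there are finitely many such
sets modulo $\Gamma$.

For a future timelike vector $x$, let $B(x)=\min_a(-\la x,v_a\ra)$. This
function is homogeneous of degree $1$, and equals $e^{\beta}$ on $H^3$. For
$x,y\in H^3$, let
$$ G_y(x)=\log\frac{-\la x,y\ra}{B(x)}=\log\cosh d(x,y)-\beta(x)~. $$

\begin{lemma} \label{lm:dual}
\begin{enumerate}
\item $y\in D(x)$ if and only if $x$ minimizes $G_y$.
\item If $y=\sum_{a\in I(x)}\lambda_av_a$ with $\lambda_a\geq0$, and
  $y\in D(x')$, then $\lambda_a=0$ for all $a\notin I(x')$.
\item $D(x)\cap D(x')$ is empty, or is a face of both, possibly equal to one of
  them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=\sum_{a\in I(x)}\lambda_av_a$ with $\lambda_a\geq 0$. For every
$x'\in H^3$,
$$ -\la x',y\ra\geq B(x')\sum_a\lambda_a~. $$
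Equality holds exactly when $\lambda_a=0$ for all $a\notin I(x')$, and in
particular when $x'=x$. So $x$ minimizes $G_y$. If $y\in D(x')$, then $x'$ is
also a minimizer, so equality holds at $x'$. This gives (2), and one direction
of (1).

Suppose now that $y\notin D(x)$. By Farkas' lemma there is $w\in\R^{3,1}$ with
$\la w,y\ra>0$ and $\la w,v_a\ra\leq 0$ for all $a\in I(x)$. For small
$\epsilon>0$, the minimum defining $B(x+\epsilon w)$ is attained in $I(x)$.
Therefore
$$ B(x+\epsilon w)\geq B(x)~,\qquad -\la x+\epsilon w,y\ra<-\la x,y\ra~. $$
After scaling $x+\epsilon w$ back to $H^3$, we see that $x$ does not minimize
$G_y$.

By (2), $D(x)\cap D(x')$ is spanned by the $v_a$ with $a\in I(x)\cap I(x')$.
The linear form $\la x/B(x)-x'/B(x'),\cdot\,\ra$ is non-negative on the $v_a$
with $a\in I(x)$, and vanishes on exactly those with $a\in I(x')$. So it cuts
out the intersection as a face of $D(x)$. The same holds for $D(x')$ by
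symmetry.
\end{proof}

\section{Compactness}

\subsection{Minimizing sequences}

It remains to find which points lie in a cell.

\begin{lemma} \label{lm:compact}
For every $y\in H^3$, the function $G_y$ is bounded below.
\begin{enumerate}
\item If $y\in\Lt$, its infimum is not attained.
\item If $y\notin\Lt$, every minimizing sequence is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F(x)=d(x,y)-\beta(x)$, so that
\begin{equation} \label{eq:G}
G_y(x)=F(x)-\log 2+\log\big(1+e^{-2d(x,y)}\big)~.
\end{equation}
Since $\beta$ is 1-Lipschitz, $F$ is non-decreasing along each ray starting at
$y$. Hence $G_y>F(y)-\log 2$ everywhere.

Suppose that $y\in a$. On $a$ we have $\beta=\beta_a$, so $F$ is constant on
the ray from $y$ to $a^-$. By (\ref{eq:G}), the infimum of $G_y$ is
$F(y)-\log 2$, and it is not attained. This proves (1).

Now let $y\notin\Lt$, and suppose that some minimizing sequence $(x_n)$ is
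unbounded. After extraction, $d(x_n,y)\rightarrow\infty$ and the segments
$[y,x_n]$ converge to a ray $\sigma$. By the monotonicity of $F$, for each $t$,
$$ F(\sigma(t))\leq\lim_n F(x_n)=\inf G_y+\log 2~. $$
Together with (\ref{eq:G}), this gives
\begin{equation} \label{eq:lim}
\lim_{t\rightarrow\infty}G_y(\sigma(t))=\inf G_y~.
\end{equation}

The segment from $\sigma(t)$ to $y$ has cost
$$ t+u(\sigma(t))-u(y)=F(\sigma(t))+c(\sigma(t))-u(y)~, $$
which is bounded. By Lemma \ref{lm:cost}, $\sigma$ ends at $a^-$ for some
$a\in\cL$. In particular $\sigma(t)\in N_\rho(a)$ for large $t$.

Use the upper half-space model with $a^+=\infty$ and $a^-=0$. Write $y=(w,k)$,
with $w\in\C$ and $k>0$. Since $y\notin a$, we have $w\neq 0$. For
$x=(z,h)\in N_\rho(a)$, Lemma \ref{lm:finite} gives
$\beta(x)=\beta_a(x)=-\log h+\mbox{const}$. So, for a constant $C$,
$$ G_y(x)=\log\big(|z-w|^2+h^2+k^2\big)+C\qquad\mbox{on }N_\rho(a)~. $$
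Since $\sigma(t)\rightarrow(0,0)$, equation (\ref{eq:lim}) says that
$\inf G_y=\log(|w|^2+k^2)+C$.

Fix $\epsilon>0$ with $\epsilon|w|<\sinh\rho$. The points $(\epsilon hw,h)$ all
lie in $N_\rho(a)$. For small $h>0$,
$$ (1-\epsilon h)^2|w|^2+h^2+k^2<|w|^2+k^2~, $$
so $G_y$ takes a value below its infimum. This contradiction proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{tm:calib}}

By Lemmas \ref{lm:dual} and \ref{lm:compact}, the union of the $D(x)$ is exactly
$H^3\setminus\Lt$.

We check that the family is locally finite there. Let
$K\subset H^3\setminus\Lt$ be compact. Suppose that $y_n\in K\cap D(x_n)$, with
$(x_n)$ leaving every bounded set. We may assume that $y_n\rightarrow y\in K$.
Since $x_n$ minimizes $G_{y_n}$ and $|G_{y_n}-G_y|\leq d(y_n,y)$, the sequence
$(x_n)$ is minimizing for $G_y$. This contradicts Lemma \ref{lm:compact}. So
the points $x$ for which $D(x)$ meets $K$ form a bounded set, and only finitely
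many of the sets $D(x)$ meet $K$.

The $D(x)$ of dimension less than $3$ therefore have a nowhere dense union.
Those of dimension $3$ have a closed union in $H^3\setminus\Lt$, so they cover
it. They meet face to face by Lemma \ref{lm:dual}, and there are finitely many
modulo $\Gamma$.

Finally, each $a^+$ is a vertex. The set $\{x:a\in I(x)\}$ is closed, non-empty
and different from $H^3$, by Lemma \ref{lm:finite}. At a point $x$ of its
boundary, $I(x)$ contains $a$ and some other line $a'$. A point of the geodesic
from $a^+$ to $a'^+$ lies in some 3-dimensional $D(x')$, and Lemma
\ref{lm:dual}(2) shows that $a\in I(x')$.

So the 3-dimensional $D(x)$ form a decomposition spun along $L$. Lemma
\ref{lm:subdiv} turns it into a positive triangulation. \qed

\section{Volume and infinitesimal rigidity}

Here $\cT$ is any positive triangulation spun along $L$.

\subsection{The first variation}

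An ideal tetrahedron with angles $\theta_1,\theta_2,\theta_3$ has volume
$V=\sum_j\Lambda(\theta_j)$, where $\Lambda'(t)=-\log(2\sin t)$. Choose a
horosphere at each vertex, and let $\lambda_e$ be the signed length of the edge
$e$ between the two horospheres. The Schl\"afli formula
(see \cite[Section 4.2]{schlenker}) reads, for interior angles,
\begin{equation} \label{eq:schlafli}
dV=-\frac12\sum_e\lambda_e\,d\theta_e~,
\end{equation}
with the sum over the six edges. In the variables $\theta_1,\theta_2$, the
Hessian of $-V$ is
$$ \begin{pmatrix}\cot\theta_1+\cot\theta_3 & \cot\theta_3\\
\cot\theta_3 & \cot\theta_2+\cot\theta_3\end{pmatrix}~. $$
It has positive diagonal entries and determinant $1$. So the Hessian of $\cV$
on $\cA$ is negative definite.

We call $\theta\in\cA$ {\it conical} if two conditions hold. First, the
tetrahedra glue with no translation along the edges, so that each vertex link
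has a similarity structure. Second, the holonomy of each $m_i$ has ratio of
modulus $1$.

In that case there is a number $\ell_i(\theta)$ such that the holonomy of a
loop in the $i$-th link has ratio of modulus $e^{n\ell_i(\theta)}$. Here $n$ is
the algebraic number of times that the loop crosses $m_i$ from left to right.
By Lemma \ref{lm:link}, $\theta^0$ is conical, and $\ell_i(\theta^0)$ is the
length of $\gamma_i$.

\begin{lemma} \label{lm:first}
If $\theta$ is conical, then for every vector $\xi$ tangent to $\cA$,
$$ d\cV_\theta(\xi)=-\frac12\sum_i\ell_i(\theta)\,d\alpha_i(\xi)~. $$
\end{lemma}

\begin{proof}
Choose a horosphere at each vertex of each tetrahedron of $\cT/\Gamma$. Each
triangle in the vertex links then has a Euclidean metric. If $\Delta$ and
$\Delta'$ are glued along a side $s$, set
$j(\Delta,\Delta')=\log(|s|_\Delta/|s|_{\Delta'})$. This is the signed distance
by which the horosphere of $\Delta$ lies further from the ideal vertex than
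that of $\Delta'$.

The sum of $j$ along a closed path of triangles is the logarithm of the modulus
of the ratio of its holonomy. Changing the horospheres adds an arbitrary
coboundary to $j$. So we may assume that $j(\Delta,\Delta')$ is $\ell_i$ times
the algebraic number of times that $m_i$ runs along $s$ with $\Delta$ on its
left.

Consider an edge $e$ of $\cT/\Gamma$. Its two ends are vertices of the links.
Its length $\lambda_{T,e}$ in the successive tetrahedra $T$ around $e$ changes
only when a curve $m_i$ is crossed at one of these ends. More precisely,
$\lambda_{T,e}$ is a constant depending only on $e$, minus one term $\ell_i$
for each passage of a curve $m_i$ through an end of $e$ with that corner of $T$
on its left.

The constants contribute nothing to (\ref{eq:schlafli}), because $\xi$ has sum
zero around each edge. The sum of $\xi$ over all corners on the left of $m_i$
is $-d\alpha_i(\xi)$. Hence
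$\sum_{T,e}\lambda_{T,e}\,\xi_{T,e}=\sum_i\ell_i\,d\alpha_i(\xi)$, and the lemma
follows from (\ref{eq:schlafli}).
\end{proof}

\subsection{Proof of Theorem \ref{tm:volume}}

By Lemma \ref{lm:first}, $\theta^0$ is a critical point of $\cV$ on the convex
set $\cA_{2\pi}$. By strict concavity it is the only one, and it is the
maximum. The tetrahedra fill $M\setminus L$, so $\cV(\theta^0)$ is the volume
of $M$. This proves (1).

A smooth family of cone metrics gives a smooth family of holonomy
representations of $\pi_1(M\setminus L)$. Each peripheral subgroup preserves an
axis, which moves smoothly. Lift $\cT$ to the universal cover of
$M\setminus L$, and move each ideal vertex with the forward endpoint of its
axis.

There are finitely many tetrahedra in the quotient, so they all remain
positively oriented for small $t$. Their angle sums are determined modulo
$2\pi$ by the holonomy, and hence exactly by continuity. We get a smooth path
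$\theta(t)$ of conical points of $\cA$, for which $\alpha_i(\theta(t))$ and
$\ell_i(\theta(t))$ are the cone angle and the length of $\gamma_i$.

Apply Lemma \ref{lm:first} at $\theta(t)$ to the fixed vector
$\xi=\theta'(0)$, and differentiate at $t=0$:
$$ \sum_i\dot\ell_i\dot\alpha_i=-2\,\mathrm{Hess}\,\cV_{\theta^0}(\xi,\xi)~. $$
If some $\dot\alpha_i$ is non-zero, then $\xi\neq0$, and the right-hand side is
positive. \qed

\section{Proof of the main result on finite covers}

\subsection{Two results from geometric topology}

The first result is due to Kahn and Markovic \cite{KM}. For this form of it,
see \cite[Theorem 1.1]{CF}.

\begin{thm} \label{tm:KM}
Let $\Gamma\backslash H^3$ be a closed hyperbolic manifold. Given two disjoint
closed round disks in $\partial_\infty H^3$, there is a quasi-Fuchsian closed
surface subgroup of $\Gamma$ whose limit set separates them.
\end{thm}

The second is Agol's theorem that finitely generated subgroups of $\Gamma$ are
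separable \cite[Theorem 9.2]{agol}, combined with Scott's criterion
\cite[Lemma 1.4]{scott}.

\begin{thm} \label{tm:lerf}
Let $\Gamma\backslash H^3$ be a closed hyperbolic manifold, let
$\Gamma_0\subset\Gamma$ be a finitely generated subgroup, and let
$K\subset\Gamma_0\backslash H^3$ be compact. There is a subgroup
$\Gamma'\supset\Gamma_0$ of finite index in $\Gamma$ such that the projection
$\Gamma_0\backslash H^3\rightarrow\Gamma'\backslash H^3$ is injective on $K$.
\end{thm}

\subsection{A model form}

Let $g\in\Gamma$ represent $\gamma$, with axis $A$ and translation length
$\ell$. In the upper half-space model, we may assume that $A$ goes from $0$ to
$\infty$. Let $s(x)$ be the logarithm of the Euclidean norm of $x$. Then
$$ s(gx)=s(x)+\ell~,\qquad |ds|=\frac{1}{\cosh d(x,A)}~. $$
So $ds$ calibrates $A$. We will modify it far from $A$, so that it is
concentrated near a family of surfaces.

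\paragraph{A surface crossing the axis.}

By Theorem \ref{tm:KM}, there is a quasi-Fuchsian closed surface subgroup
$Q\subset\Gamma$ whose limit set $\Lambda_Q$ lies in
$\{e^{-\ell/4}\leq|z|\leq e^{\ell/4}\}$ and separates $0$ from $\infty$. After
passing to a subgroup of index at most $2$, we may assume that $Q$ preserves
each side of $\Lambda_Q$. The convex hull $C_Q$ of $\Lambda_Q$ lies in
$\{|s|\leq\ell/4\}$.

The compact set $Q\backslash C_Q$ separates the two ends of $Q\backslash H^3$.
Smoothing a slowly varying function of the signed distance to it gives a smooth
$Q$-invariant function $\phi:H^3\rightarrow[0,1]$ such that:
\begin{itemize}
\item $\ell\,|d\phi|\leq 1/2$ everywhere,
\item $d\phi$ is supported in the closed $R_0$-neighborhood $U$ of $C_Q$, for
  some $R_0$,
\item outside $U$, $\phi=0$ on the side of $0$ and $\phi=1$ on the side of
  $\infty$.
\end{itemize}
Since $U\subset\{|s|\leq\ell/4+R_0\}$, the sums
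$$ \psi(x)=\ell\sum_{n\geq0}\phi(g^{-n}x)
-\ell\sum_{n<0}\big(1-\phi(g^{-n}x)\big) $$
have a bounded number of non-zero terms on any set where $s$ is bounded. We
have $\psi(gx)=\psi(x)+\ell$. So $s-\psi$ is $g$-invariant and bounded. Also
$$ d\psi=\sum_{n\in\Z}(g^n)_*(\ell\,d\phi)~. $$

\paragraph{Interpolation.}

For $n\neq0$, the sets $U$ and $g^nU$ have disjoint boundaries at infinity, so
their intersection is bounded. It is empty when $|n|$ is large. Hence there is
$R_1$, with $\cosh R_1\geq 2$, such that
\begin{equation} \label{eq:overlap}
g^mU\cap g^nU\subset N_{R_1}(A)\qquad\mbox{for all }m\neq n~.
\end{equation}
Outside $N_{R_1}(A)$, we thus have $|d\psi|\leq1/2$ and $|ds|\leq1/2$.

Let $\tau:H^3\rightarrow[0,1]$ be a smooth function of the distance to $A$,
equal to $1$ on $N_{R_1}(A)$ and supported in a closed tube $Z$ around $A$.
Taking $Z$ wide enough, we can arrange that $|s-\psi|\,|d\tau|\leq 1/4$. The
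function $\zeta=\tau\,(s-\psi)$ is $g$-invariant and supported in $Z$. The form
\begin{equation} \label{eq:model}
d\psi+d\zeta=\tau\,ds+(1-\tau)\,d\psi+(s-\psi)\,d\tau
\end{equation}
equals $ds$ on $N_{R_1}(A)$, and has norm at most $3/4$ elsewhere.

\subsection{An infinite cover}

We now use Klein's combination argument. Let $E=\{|s|\geq\ell/2\}$, a union of
two half-spaces. It contains $g^nC_Q$ for all $n\neq0$, and each point of $A$
is within $\ell/2$ of it. So we can choose a closed neighborhood $X$ of $E$, of
finite radius, such that
$$ Z\subset X~,\qquad g^nU\subset X\quad\mbox{for all }n\neq0~. $$

The closure of $X$ in $H^3\cup\partial_\infty H^3$ is compact and disjoint from
$\Lambda_Q$. The group $Q$ acts properly discontinuously on the complement of
$\Lambda_Q$, so only finitely many $q\in Q$ satisfy $qX\cap X\neq\emptyset$.
Surface groups are residually finite. There is therefore a subgroup $Q_0$ of
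finite index in $Q$ such that
$$ qX\cap X=\emptyset\qquad\mbox{for all }q\in Q_0\setminus\{1\}~. $$
For such $q$ we have $qX\subset\{|s|<\ell/2\}$, and hence
\begin{equation} \label{eq:pingpong}
g^nqX\subset E\subset X\qquad\mbox{for all }n\neq0~.
\end{equation}
Let $\Gamma_0$ be the group generated by $g$ and $Q_0$.

\begin{lemma} \label{lm:overlaps}
Let $h\in\Gamma_0$.
\begin{enumerate}
\item If $hZ$ meets $Z$, then $h\in\la g\ra$.
\item If $hU$ meets $Z$, then $h\in\la g\ra Q_0$.
\item If $h\notin Q_0$, then $hU\cap U\subset\Gamma_0Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a word
$$ w=g^{n_0}q_1g^{n_1}\cdots q_pg^{n_p}~, $$
with $p\geq1$, all $q_j\in Q_0\setminus\{1\}$, and $n_1,\dots,n_{p-1}\neq0$.
Let $Y$ be a set with $g^{n_p}Y\subset X$. By (\ref{eq:pingpong}),
$wY\subset g^{n_0}q_1X$. So $wY$ is disjoint from $g^{n_0}X$.

We may take $Y=Z$, and also $Y=U$ if $n_p\neq0$. The set $g^{n_0}X$ contains
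$Z$, and it contains $U$ if $n_0\neq0$.

An element outside $\la g\ra$ is such a word, which gives (1). An element
outside $\la g\ra Q_0$ is such a word with $n_p\neq0$, followed by an element of
$Q_0$. Since $U$ is $Q_0$-invariant, this gives (2).

For (3), we may multiply $h$ on both sides by elements of $Q_0$. Then either
$h=g^n$ with $n\neq0$, or $h$ is a word as above with $n_0\neq0$ and
$n_p\neq0$. In the first case $hU\cap U\subset Z$ by (\ref{eq:overlap}). In the
second case $hU\cap U$ is empty.
\end{proof}

Define a closed, $\Gamma_0$-invariant form on $H^3$ by
$$ \tilde\eta=\sum_{h\in\Gamma_0/Q_0}h_*(\ell\,d\phi)
+\sum_{h\in\Gamma_0/\la g\ra}h_*(d\zeta)~. $$
The sums are locally finite, because $\Gamma_0$ is discrete and
$Q_0\backslash U$ and $\la g\ra\backslash Z$ are compact.

The cosets $g^nQ_0$ are distinct, since $g^n$ moves $\Lambda_Q$ for $n\neq0$.
By Lemma \ref{lm:overlaps}(1) and (2), $\tilde\eta$ therefore agrees on $Z$
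with the form (\ref{eq:model}). By Lemma \ref{lm:overlaps}(3), at most one term
is non-zero at a point outside $\Gamma_0Z$, and there
$|\tilde\eta|\leq1/2$. So $\tilde\eta=ds$ near $A$, and $|\tilde\eta|<1$ outside
$\Gamma_0A$.

\subsection{Proof of Theorem \ref{tm:main}}

The form $\tilde\eta$ descends to a closed form $\eta_0$ on
$\Gamma_0\backslash H^3$. Its support lies in the image $K$ of $U\cup Z$, which
is compact. By Lemma \ref{lm:overlaps}(1), the image of $A$ is a simple closed
geodesic of length $\ell$, contained in $K$.

The group $\Gamma_0$ is finitely generated. By Theorem \ref{tm:lerf}, $K$ embeds
in a finite cover $M'=\Gamma'\backslash H^3$ of $M$. The image $\gamma'$ of $A$
in $M'$ is a simple closed geodesic of length $\ell$ which lifts $\gamma$.

Let $\eta$ be the push-forward of $\eta_0$ to $M'$, obtained by summing over the
fibers. It is smooth and closed. Since $K$ embeds, each fiber contributes at
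most one non-zero term. So $\eta$ takes the value $1$ on the positive unit
tangent vectors of $\gamma'$, and $|\eta|<1$ outside $\gamma'$. Thus $\gamma'$
is calibrated, and Theorem \ref{tm:calib} gives the triangulation. \qed

\section{Remarks and open questions}

\paragraph{One lift or all lifts.}

Theorem \ref{tm:main} uses a single lift of $\gamma$. Suppose that $\gamma$ is
simple, and that a finite cover has a positive triangulation spun along its
whole preimage. Cone deformations of $(M,\gamma)$ lift to the cover, so section
6 gives $\dot\alpha\dot\ell>0$ in $M$ whenever $\dot\alpha\neq 0$. A failure of
this inequality would therefore persist for the whole preimage in every finite
cover.

\paragraph{What is not proved.}

A calibrated link is non-zero in $H_1(M,\R)$. So Theorem \ref{tm:calib} says
nothing about rational homology spheres, and it does not decide whether Vol3
itself has a positive spun triangulation. The proof of Theorem \ref{tm:main}
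also gives no bound on the degree of the cover.

\paragraph{Positive first Betti number.}

For a non-zero class in $H^1(M,\R)$, the set of maximal stretch is in general a
geodesic lamination rather than a link \cite{DU}. Lemma \ref{lm:cost} depends
on the lines of $\cL$ being a definite distance apart, so it does not extend to
that case. We do not know whether every closed hyperbolic 3-manifold with
positive first Betti number has a positive spun triangulation.

\end{document}
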